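\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}

\title[Optimal matrices for quantum matrix-product codes]{Quantum codes from matrix-product codes with optimal matrices of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The matrix-product construction of stabilizer codes of Galindo, Hernando and Ruano has its best distance bound when the defining matrix is non-singular by columns and has orthogonal rows. For all sufficiently large $q$, such matrices are shown to exist in every possible order: $s\le q$ for the Euclidean inner product and $s\le q^2$ for the Hermitian one. Consequently, any $s\le q^2$ pure $[[n,k_i,d_i]]_q$ stabilizer codes yield one with parameters $[[ns,\sum k_i,\ge\min (s+1-i)d_i]]_q$, pure to that bound, and the range of $s$ cannot be enlarged. For the largest order, existence is decided for every $q$ by explicit constructions.
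\end{abstract}

\maketitle

\section{Introduction}

Quantum information has to be protected against noise, and stabilizer codes are the usual tool for doing so. Let $q$ be a power of a prime $p$. An $[[n,k,d]]_q$ stabilizer code encodes $k$ qudits of dimension $q$ into $n$ and has minimum distance $d$. It is pure to $d$ when no non-scalar element of its stabilizer group has weight less than $d$.

These codes have a classical description. The trace-alternating form on $\F_{q^2}^n$ is $\mathrm{tr}_{q/p}\big((x\cdot y^q-x^q\cdot y)/\gamma\big)$, where $\gamma\ne0$ is fixed and $\gamma^q=-\gamma$.

\begin{teo}\label{stab}\cite[Theorem 15 and Corollary 21]{kkk}
An $[[n,k,\ge d]]_q$ stabilizer code pure to $d$ exists if and only if some additive code in $\F_{q^2}^n$, with $q^{n+k}$ words and minimum weight at least $d$, contains its trace-alternating dual. A linear $[n,k,d]$ code over $\F_q$ containing its Euclidean dual gives an $[[n,2k-n,\ge d]]_q$ stabilizer code pure to $d$.
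\end{teo}

The main theorem of Galindo, Hernando and Ruano \cite[Section 5]{ghr} starts from $s$ dual-containing $[n,k_i,d_i]$ evaluation codes and an orthogonal $s\times s$ matrix $A$ over $\F_q$. It produces a stabilizer code with parameters
\[
\Big[\Big[ns,\ 2\sum k_i-ns,\ \ge\min_i\delta_id_i\Big]\Big]_q ,
\]
where $\delta_i$ is the minimum distance of the span of the first $i$ rows of $A$. The Singleton bound gives $\delta_i\le s+1-i$. Equality holds for all $i$ exactly when $A$ is \emph{non-singular by columns} (NSC), and then $s$ is at most the size of the field \cite[Proposition 3.3]{bn}. In \cite{ghr}, suitable NSC matrices of orders $2$ and $3$ were found by computer.

It is enough for $AA^t$ to be diagonal and invertible, in which case $A$ is called \emph{quasi-orthogonal}. The Hermitian version of the construction uses \emph{quasi-unitary} matrices over $\F_{q^2}$ \cite{zg,liu}. NSC matrices of these kinds are studied in \cite{jm,cwc,cc} and in the survey \cite{cao}. To our knowledge, the general families of NSC quasi-unitary matrices found so far have order at most $q+1$.

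Larger orders have been reached by allowing the Gram matrix of the rows to be monomial, with some permutation $\tau$ \cite{cc,ghmr,cz}, and this has produced many record codes \cite{cz,cz2}. In particular, Cao and Zhou \cite{cz} obtain such matrices over $\F_{q^2}$ in all possible orders. However, $\tau$ is not prescribed, and the constituent codes must satisfy $C_{\tau(i)}^\perp\subset C_i$. To combine unrelated quantum codes one needs $\tau$ to be the identity.

In this paper we prove that, when $q$ exceeds an absolute constant, there are NSC quasi-orthogonal matrices over $\F_q$ of every order $s\le q$, and NSC unitary matrices over $\F_{q^2}$ of every order $s\le q^2$. Thus the theorem of \cite{ghr} holds with the optimal values $\delta_i=s+1-i$ in the whole possible range, and it extends to $q^2$ arbitrary pure stabilizer codes. The largest order is settled for all $q$.

Section \ref{matrix} translates the problem into one about flags of MDS codes. Section \ref{largest} solves it for the two largest orders. Section \ref{dets} collects some facts on determinants, which are used in Section \ref{flags} to treat the remaining orders by a probabilistic argument. The main results, Theorems \ref{main} and \ref{codes}, are in Section \ref{quantum}.

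\section{Matrix-product codes}\label{matrix}

We treat two cases together. In the \emph{Euclidean case}, $\K=\F_q$ and $\bar x=x$. In the \emph{Hermitian case}, $\K=\F_{q^2}$ and $\bar x=x^q$. Set
\[
Q=|\K|,\qquad \Omega=\{x\bar x\mid x\in\K^*\},\qquad \omega=|\Omega|\ge (q-1)/2 .
\]
Thus $\Omega$ is the group of nonzero squares of $\F_q$ in the first case and $\F_q^*$ in the second.

Given codes $C_1,\dots,C_s\subset\K^n$ and an invertible $s\times s$ matrix $A$ over $\K$, the \emph{matrix-product code} $[C_1,\dots,C_s]\cdot A$ \cite{bn} consists of the $n\times s$ matrices $[c_1,\dots,c_s]A$, where $c_i\in C_i$ is written as a column. We call $A$ \emph{optimal} if it is NSC and $A\bar A^t$ is diagonal. In the Hermitian case, and also when $q$ is even, the rows of an optimal matrix can be scaled so that $A\bar A^t$ is the identity.

A vector of \emph{masses} $w\in\Omega^s$ defines the form $\langle x,y\rangle=\sum w_ix_i\bar y_i$ on $\K^s$. A subspace is \emph{nondegenerate} if its Gram determinant is nonzero. The next criterion is essentially that of \cite{cwc} and \cite[Theorem 3.6]{cao}.

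\begin{lem}\label{flag}
Suppose that $V_1\subset\dots\subset V_s=\K^s$ are MDS codes, $\dim V_k=k$, which are all nondegenerate for some $w\in\Omega^s$. Then there is an optimal matrix of order $s$.
\end{lem}
\begin{proof}
The Gram--Schmidt process gives a matrix whose rows are orthogonal for $\langle\,,\rangle$ and whose first $k$ rows span $V_k$. Multiply its $i$th column by an element $v_i$ with $v_i\bar v_i=w_i$.
\end{proof}

The whole space is nondegenerate for any masses. Rescaling coordinates is a known way of making one code nondegenerate (see, for instance, \cite{cmtq}). Our difficulty is that the same masses must serve $s-1$ codes. For small $s$ the usual greedy argument suffices.

\begin{lem}\label{greedy}
There is an optimal matrix of every order $s\le\omega$.
\end{lem}
\begin{proof}
Let $V_k$ be the evaluation of the polynomials of degree less than $k$ at $s$ points of $\K$. By induction, choose $w_1,\dots,w_{s-1}$ so that the Gram determinants of $V_1,\dots,V_{s-1}$ are nonzero at $w_s=0$. Each is affine in $w_s$, so together they exclude at most $s-1<\omega$ values of $w_s$.
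\end{proof}

\section{Matrices of the two largest orders}\label{largest}

In this section we identify a monomial $X^a$ with its vector of values. The first construction reduces the Gram determinants to Cauchy determinants.

\begin{pro}\label{even}
Assume that $\omega$ is even and let $e$ be an even divisor of $Q-1$. Then there is an optimal matrix of order $e+1$ and, if $q\ge7$, one of order $e$.
\end{pro}
\begin{proof}
Here $q$ is odd and $-1\in\Omega$. Let $\xi\in\K^*$ have order $e$. For $0\le i<e/2$, give mass $1$ to the point $\xi^i$ and mass $-1$ to the point $-\xi^i$. Since $(\xi^a\bar\xi^b)^{e/2}=(-1)^{a+b}$, we get
\[
\langle X^a,X^b\rangle=
\begin{cases}0&\text{if $a+b$ is even,}\\ 4/(1-\xi^a\bar\xi^b)&\text{if $a+b$ is odd.}\end{cases}
\]
For an interval $E$ of integers, the Gram matrix of the $X^a$, $a\in E$, sorted by parity, is therefore
\[
G_E=4\begin{pmatrix}0&B\\ \bar B^t&0\end{pmatrix},\qquad B=\Big(\frac1{1-\xi^a\bar\xi^b}\Big),
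\]
where $a$ runs over one parity class of $E$ and $b$ over the other. If $|E|$ is odd, $G_E$ is singular. If $|E|\le e$ is even, $B$ is a square Cauchy matrix and $G_E$ is invertible.

Add the point $0$ with mass $1$. The Gram determinant of $1,X,\dots,X^k$ becomes $\det G_{[0,k]}+\det G_{[1,k]}$, an empty determinant being $1$. For $0\le k\le e$ exactly one summand is nonzero. Lemma \ref{flag} gives the order $e+1$.

For the order $e$ we do not add a point. Choose $u\in\F_q^*$ with $u^4\ne1$, set $\lambda=4u/(u-1)^2$, and change the mass of the point $1$ to $1+\lambda=(u+1)^2/(u-1)^2\in\Omega$. This adds $\lambda$ to every entry of $G_E$.

Let $V_{2m+1}$ correspond to $E=[-m,m]$, for $0\le m<e/2$. The left kernel of $G_E$ is spanned by a vector $(c_a)$ supported on the larger parity class, and $\sum c_a/(1-\xi^ay)$ vanishes at the $m$ points $y=\bar\xi^b$. The numerator of this function has degree at most $m$, so it does not vanish at $y=0$. Hence $\sum c_a\ne0$. It follows that adding $\lambda$ to every entry raises the rank, and $V_{2m+1}$ is nondegenerate.

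If $|E|$ is even, the entries of $B^{-1}$ add up to $1-\pi$, where $\pi=\prod_a\xi^a\prod_b\bar\xi^b$. To see this, let $(c_a)B=(1,\dots,1)$ and put $y=0$ in the identity
\[
1-\sum_a\frac{c_a}{1-\xi^ay}=\frac{\prod_b(y-\bar\xi^b)}{\prod_a(y-\xi^{-a})}.
\]
The new Gram determinant is thus $\big(1+\lambda(2-\pi-\bar\pi)/4\big)\det G_E$, which vanishes if and only if $\pi+\bar\pi=u+u^{-1}$.

Between $V_{2m-1}$ and $V_{2m+1}$ we may insert the space of $[-m+1,m]$ or that of $[-m,m-1]$. Their values of $\pi$ are $\bar\xi^m$ and $\bar\xi^{-m}$. If both were degenerate, then $\pi=\bar\xi^m$ would satisfy
\[
\pi+\bar\pi=\pi^{-1}+\bar\pi^{-1}=u+u^{-1}\ne0 .
\]
So $\pi\bar\pi=1$ and $\{\pi,\bar\pi\}=\{u,u^{-1}\}$, which is impossible because $\bar u=u\ne u^{-1}$. We take a nondegenerate one as $V_{2m}$.
\end{proof}

The second construction is a finite analogue of the Stieltjes--Wigert measure, whose Hankel determinants are Vandermonde determinants.

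\begin{pro}\label{odd}
Assume that $\omega$ is odd. Then there is an optimal matrix of order $Q-1$ and, if $\omega>1$, one of order $Q$.
\end{pro}
\begin{proof}
Either $q$ is even, or we are in the Euclidean case with $q\equiv3\pmod4$. Set $h=(Q-1)/\omega\in\{1,2,q+1\}$. Let $t$ generate $\Omega$, so that $\theta=t^2$ does too. Give $x\in\K^*$ the mass $t^{-i^2}$, where $x^h=\theta^i$.

An $h$th root of unity $\zeta$ satisfies $\bar\zeta=\zeta^{-1}$. Hence monomials with exponents not congruent modulo $h$ are orthogonal, and for $0\le r<h$,
\[
\langle X^{r+ha},X^{r+hb}\rangle=h\,c_{r+a+b},\qquad c_n=\sum_{i \bmod \omega}t^{2ni-i^2}=t^{n^2}c_0 .
\]
Here $c_0\ne0$, since the form is not zero. For all $r$ and $0\le k\le\omega$,
\[
H_k^r:=\det(c_{r+a+b})_{0\le a,b<k}=c_0^k\,t^{kr^2+\sum_{a<k}(2a^2+4ra)}\prod_{0\le a<b<k}(\theta^b-\theta^a)\ne0 .
\]
So the polynomials of each bounded degree form a nondegenerate space, which gives the order $Q-1$.

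Now add the point $0$ with mass $\lambda$. Only $\langle1,1\rangle$ changes. The proper subspaces of the flag remain nondegenerate unless $\lambda$ is one of
\[
\lambda_k=-hH_k^0/H_{k-1}^2=-hc_0\prod_{i=1}^{k-1}(1-\theta^{-i}),\qquad 1\le k\le\omega .
\]
Let $\omega>1$. If $q$ is even, then $\lambda_\omega=\omega\lambda_1=\lambda_1$. Otherwise $\lambda_\omega\lambda_1/(\lambda_{\omega-1}\lambda_2)=-\theta\notin\Omega$, so some $\lambda_k$ lies outside $\Omega$. In both cases some $\lambda\in\Omega$ is not excluded.
\end{proof}

\section{Some families of determinants}\label{dets}

In this section and the next, $q$ is sufficiently large, implied constants are absolute, random choices are uniform, and $j=\lceil10\log_2q\rceil$. A nonzero polynomial in $m$ variables, of degree at most $d$ in each, vanishes on at most a fraction $dm/\omega$ of a product of $m$ sets of size $\omega$. We use this fact freely. When $d=1$ the polynomial is called \emph{multi-affine}.

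\subsection{Random masses}

\begin{lem}\label{count}
Let $Y$ be the common zero set, over the algebraic closure of $\K$, of some multi-affine polynomials in $j$ variables. If $\dim Y\le j-c$, then $Y$ contains at most a fraction $(j/\omega)^c$ of $\Omega^j$.
\end{lem}
\begin{proof}
Take $c$ generic linear combinations of the polynomials. Their zero set contains $Y$ and is empty or of pure dimension $j-c$. By B\'ezout's inequality its degree is at most $j^c$. Finally, an irreducible variety of dimension $d$ and degree $\delta$ has at most $\delta\omega^d$ points in $\Omega^j$. This follows by induction on $d$, fixing a coordinate which is not constant on the variety.
\end{proof}

Let $C,C'\subset\K^n$ be MDS codes of the same dimension $k$, whose generator matrices have columns $\alpha_i$ and $\beta_i$. We call the multi-affine polynomial
\[
\Delta(w)=\det G(w),\qquad G(w)=\sum_{i=1}^n w_i\alpha_i\beta_i^t,
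\]
or any nonzero constant multiple of it, an \emph{MDS determinant}. Given $w\in\Omega^n$ and a set $J$ of positions, the \emph{$J$-slice} is obtained by replacing the $w_i$, $i\in J$, with indeterminates.

\begin{lem}\label{slice}
Let $n\ge q/4$. Choose independently $w\in\Omega^n$ and a set $J$ of a prescribed size between $j-2$ and $j$. Then $\Delta$ vanishes identically on the $J$-slice with probability $O(q^{-10})$. In particular, $\Delta(w)=0$ with probability $O(j/q)$.
\end{lem}
\begin{proof}
The left kernel of $G(w)$ corresponds to the words $a\in C$ with $(w_ia_i)\in C'^\perp$. We first bound the probability that a nonzero such word has a given zero set $Z$, of size $z\ge n/4$.

We may assume $z<k$ and $z<n-k$, because $C$ and $C'^\perp$ are MDS. The pairs $(a,b)\in C\times C'^\perp$ vanishing on $Z$ then form a space of dimension $n-2z$. Reveal the $n-z$ masses outside $Z$ one at a time, imposing each time the equation $w_ia_i=b_i$. Call a step \emph{idle} if $a_i$ is not identically zero on the current space but the equation holds identically on it. Given the past, this has probability at most $1/\omega$. If the word exists, every step which does not lower the dimension is idle, and there are more than $z$ such steps. This has probability at most $2^n\omega^{-n/4}$.

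Sum over $Z$, and argue likewise for the right kernel. Outside an event of probability $2\cdot4^n\omega^{-n/4}\le2^{1-n}$, every nonzero word coming from either kernel has fewer than $n/4$ zeros. If, in that case, $G(w)$ is singular, there are more than $n/2$ positions $i$ such that $\alpha_i$ is not in its column space and $\beta_i^t$ is not in its row space. Changing such a $w_i$ raises the rank.

Let $\mathcal E$ be the event that $G(w)$ is singular and its rank equals the generic rank on the $J$-slice. On $\mathcal E$ the set $J$ avoids all those positions, so $\mathcal E$ has probability at most $2^{1-n}+2^{-|J|}=O(q^{-10})$. On the other hand, the minors of $G$ are multi-affine. So, given a slice on which $\Delta$ vanishes identically, $\mathcal E$ has conditional probability at least $1-j/\omega\ge1/2$. This proves the first assertion. On any other slice $\Delta$ vanishes with probability at most $j/\omega$.
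\end{proof}

\subsection{Principal minors}\label{minors}

Let $g$ be a square matrix over an algebraically closed field, with rows and columns indexed by a finite set $N$. We write $g_{UV}$ for its submatrices, and we call $g$ \emph{general} if all its minors of orders $1$, $2$ and $3$ are nonzero. Set
\[
F=\det\big(1+\mathrm{diag}(x_i)\,g\big)=\sum_{U\subset N}\det(g_{UU})\,x_U,\qquad x_U=\prod_{i\in U}x_i .
\]
Fix $I\subset N$. For $U\subset N\setminus I$, let $F_U$ be the coefficient of $x_U$ in $F$, regarded as a polynomial in the variables outside $I$. We homogenize $F_U$ to a multilinear form on $(\PP^1)^I$, with coordinates $(x_i:z_i)$. Let $X$ and $Z$ be the diagonal matrices of these coordinates and let $L=Z+Xg_{II}$. Then, for $l\notin I$,
\begin{equation}\label{adj}
F_\emptyset=\det L,\qquad F_l=g_{ll}\det L-g_{lI}\,\mathrm{adj}(L)\,X\,g_{Il}.
\end{equation}

\begin{lem}\label{finite}
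Let $g$ be general and $I=\{1,\dots,r\}$, with $r\in\{2,3\}$. If $r=3$, assume that $g$ is symmetric or that
\begin{equation}\label{cycle}
g_{12}g_{23}g_{31}\ne g_{21}g_{32}g_{13}.
\end{equation}
Then any $2r-1$ of the forms $F_l$ have finitely many common zeros. If $r=2$, the same holds for each pair $F_\emptyset,F_a$ and each pair $F_a,F_{\{a,b\}}$ with $a\ne b$.
\end{lem}
\begin{proof}
Suppose that $2r-1$ forms $F_l$ vanish on an irreducible curve $\Gamma\subset(\PP^1)^I$. Since $\det L=0$ is a hyperplane section of the Segre embedding, $\Gamma$ has a point where $L$ is singular. Consider any such point.

If $L$ has rank $r-1$ there, then $\mathrm{adj}(L)=cd^t$ with $c,d\ne0$ and $d^tL=0$. Also $d^tX\ne0$, since otherwise $d^tZ=0$ and $d=0$. By (\ref{adj}), $F_l=-(g_{lI}c)(d^tXg_{Il})$. Each factor vanishes for at most $r-1$ indices $l$, a contradiction.

So the rank is at most $r-2$. The $i$th row of $L$ has support $\{i\}$ if $x_i=0$, and otherwise its off-diagonal entries are all nonzero. It follows that $r=3$, all $x_i$ are nonzero, and $X^{-1}Z+g_{II}$ has rank one. This contradicts (\ref{cycle}), so $g$ is symmetric. It also determines $X^{-1}Z$. Hence $L$ is singular at exactly one point of $\Gamma$. Elsewhere on $\Gamma$ the matrix $W=L^{-1}X$ is defined, is symmetric because $LX=XL^t$, and satisfies
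\begin{equation}\label{quad}
g_{lI}\,W\,g_{lI}^t=g_{ll}
\end{equation}
for five indices $l$. We show that three of the five vectors $g_{lI}$ are linearly dependent, which contradicts generality.

Assume that the characteristic is not $2$. Along a branch of $\Gamma$ at the exceptional point, $W$ has a pole. Its leading coefficient $W_0$ is nonzero and symmetric. It is also singular, since $LW=X$ shows that it is annihilated by the value of $L$ at that point. The quadratic form of $W_0$ is thus a product of two nonzero linear forms. By (\ref{quad}) it vanishes at the five vectors, so three of them lie in a plane.

In characteristic $2$, differentiate (\ref{quad}) along a nonzero tangent vector at another point of $\Gamma$. We have
\[
dW=L^{-1}(dX\,L^t-dL\,X)(L^{-1})^t=L^{-1}(Z\,dX-X\,dZ)(L^{-1})^t .
\]
Thus $\sum_i\eta_i\,(g_{lI}L^{-1})_i^2=0$, where the $\eta_i=z_i\,dx_i-x_i\,dz_i$ are not all zero. Taking square roots puts the five vectors in a plane.

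Finally, let $r=2$. The form $F_\emptyset$ is irreducible because $g_{12}g_{21}\ne0$, and $F_a$ is not a multiple of it because $g_{1a}g_{a1}\ne0$. The forms $F_a/g_{aa}$ and $F_{\{a,b\}}/g_{aa}$ are the forms $F_\emptyset$ and $F_b$ of the Schur complement of $g_{aa}$. Its entries are nonzero, so the same argument applies.
\end{proof}

Three bilinear forms on $\PP^1\times\PP^1$ have a \emph{resultant}, which is a polynomial of degree $2$ in the coefficients of each form and vanishes exactly when they have a common zero. It is obtained by substituting the signed maximal minors of their $3\times4$ coefficient matrix into the equation of the Segre quadric.

\begin{lem}\label{res}
Let $g$ be general. For distinct $a,b,c\in N\setminus\{1,2\}$, let $U$ be $\emptyset$, $\{b\}$ or $\{a,b\}$. Regard $F$ as a polynomial in $x_a,x_b,x_c$, and take the resultant, with respect to $x_1$ and $x_2$, of the coefficients of $x_a$, $x_U$ and $x_c$. For all but $O(|N|^2)$ triples $(a,b,c)$, it is a nonzero polynomial in the remaining variables.
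\end{lem}
\begin{proof}
Giving $x_i$ a transcendental value replaces $F$, up to a nonzero factor, with the polynomial of the matrix
\[
g'=(g_{kl}-\lambda g_{ki}g_{il})_{k,l\ne i},\qquad \lambda=x_i/(1+g_{ii}x_i).
\]
This matrix is general, as one sees by putting $\lambda=0$. Passing to $g'$ discards only the $O(|N|^2)$ triples which contain $i$.

We first arrange the hypothesis of Lemma \ref{finite} for $r=3$. Conjugation by a diagonal matrix does not alter $F$, so we may assume $g_{1l}=g_{l1}$ for all $l$. If no index can play the role of $3$ in (\ref{cycle}), then also $g_{2l}=g_{l2}$ for all $l$. If moreover $g$ is not symmetric, say $g_{34}\ne g_{43}$, pass to $g'$ with $i=4$. Then $g'_{12}=g'_{21}$ and
\[
g'_{23}g'_{31}-g'_{32}g'_{13}=\lambda(g_{34}-g_{43})(g_{13}g_{24}-g_{14}g_{23})\ne0,
\]
so $g'$ satisfies (\ref{cycle}).

Now give $x_3$ a transcendental value and consider the resulting forms $F_l$, $F_U$ on $\PP^1\times\PP^1$. By Lemma \ref{finite} with $r=3$, no five of the $F_l$ have a common zero. By the same lemma with $r=2$, the curves $F_a=0$ and $F_U=0$ have no common component, except for at most two values of $b$ for each $a$. For the other pairs $(a,b)$ they meet in at most two points, and each point lies on at most four curves $F_c=0$. Hence, for all but $O(|N|^2)$ triples, the resultant is nonzero when the remaining variables are set to zero.
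\end{proof}

\section{Flags of Reed--Solomon codes}\label{flags}

Throughout this section $\omega<s\le Q-2$. The bound $O(j/q)$ of Lemma \ref{slice} is too weak to be summed over the members of one fixed flag. We therefore leave three points of the projective line unused, and we let the flag grow by admitting one more pole at any of them, as is done for orthogonal rational functions \cite{orf}.

Fix a set $\cP$ of $s+3$ points of $\PP^1(\K)$, with representatives in $\K^2$. Let $R_k\subset\K^\cP$ be the MDS code obtained by evaluating the binary forms of degree $k-1$. Choose at random an ordered triple $T=(P_1,P_2,P_3)$ of distinct points of $\cP$ and, independently, masses $w_i\in\Omega$ for the other $s$ points. Let $\ell_i$ be a nonzero linear form vanishing at $P_i$.

For $D=(n_1,n_2,n_3)\in\mathbb Z^3$ write $|D|=n_1+n_2+n_3$. When $1\le|D|\le s$, set
\[
V_D=\ell_1^{-n_1}\ell_2^{-n_2}\ell_3^{-n_3}\cdot R_{|D|}\big|_{\cP\setminus T}.
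\]
This is an MDS code of length $s$ and dimension $|D|$, and $V_D\subset V_{D+e_i}$ for the unit vectors $e_i$. We call $D$ \emph{bad} if $0<|D|<s$ and $V_D$ is degenerate, and \emph{good} otherwise. The \emph{cube} at $D$ is $D+\{0,1\}^3$.

\begin{pro}\label{cube}
Let $\sqrt q\le|D|\le s-\sqrt q$. The probability that three given vertices of the cube at $D$ are all bad is $O(j^5q^{-2-1/7})$.
\end{pro}
\begin{proof}
Let $R=R_{|D|+3}$, and let $\alpha_i$, $i\in\cP$, be the columns of a generator matrix of $R$. Multiply all codes by $\prod\ell_i^{n_i+1}$ and change the masses accordingly. The new masses are still uniform and independent of $T$. Each vertex of the cube now corresponds to shortening $R$ at a subset of $T$ and puncturing it at the rest of $T$.

Two of the three given vertices differ in exactly two coordinates. Take as base vertex a suitable one of their two common neighbours, and name the points of $T$ as $a,b,c$ in a suitable order. The three vertices then differ from the base vertex at $\{a\}$, $\{c\}$ and $U$, where $U$ is $\emptyset$, $\{b\}$ or $\{a,b\}$. Let $\Delta_1,\Delta_2,\Delta_3$ be their Gram determinants, as multi-affine polynomials in $w$. Let $T_0\subset T$ be the set at which the base vertex is shortened.

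\emph{Step 1: reduction to principal minors.} Let $T\subset N\subset\cP$ with $|N|\le\sqrt q$, and let $N_0\subset N$ satisfy $N_0\cap T=T_0$. Write $\alpha_{N_0}$ for the matrix with columns $\alpha_i$, $i\in N_0$, and set
\[
\cM=\begin{pmatrix}G&\alpha_{N_0}\\ \bar\alpha_{N_0}^t&0\end{pmatrix},\qquad G=\sum_{i\notin N}w_i\alpha_i\bar\alpha_i^t .
\]
For $i\in N\setminus N_0$ let $u_i$ be $\alpha_i$ padded with zeros. For $i\in N_0$ let $u_i$ be the unit vector at the border position $i$. When $\cM$ is invertible, define $g=(\bar u_i^t\cM^{-1}u_l)_{i,l\in N}$, and let $F$ be its polynomial as in Subsection \ref{minors}. We need two facts.

(i) The determinant of $\cM$, and its product with any minor of $g$, are MDS determinants of length $|\cP\setminus N|\ge q/4$.

Indeed, such a product is, up to sign, the determinant of $\cM$ bordered by some columns $u_l$ and rows $\bar u_i^t$. Expanding along the unit vectors leaves $G$ bordered by columns $\alpha_i$, $i\in S$, and rows $\bar\alpha_i^t$, $i\in S'$, for two subsets $S,S'\subset N$ of equal size. Up to a nonzero constant, this is the determinant of the pairing defined by $G$ between the words of $R$ vanishing on $S$ and the words of $\bar R$ vanishing on $S'$. These restrict to MDS codes of the same dimension on $\cP\setminus N$, because $|N|\le\dim R\le|\cP\setminus N|$.

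(ii) For $i\in N\setminus T$, put $x_i=w_i$ if $i\notin N_0$ and $x_i=-1/w_i$ if $i\in N_0$. Then the coefficients of $x_a$, $x_c$ and $x_U$ in $F$ are $\Delta_1,\Delta_2,\Delta_3$, up to nonzero constants and the factor $(\det\cM)^{-1}\prod_{i\in N_0\setminus T}x_i$.

Indeed, $F\det\cM=\det(\cM+\sum_{i\in N}x_iu_i\bar u_i^t)$. Eliminating the border position $i\in N_0\setminus T$ adds $-x_i^{-1}\alpha_i\bar\alpha_i^t$ to $G$ and contributes a factor $x_i$. Taking the coefficient of $x_i$, for $i\in T$, exchanges shortening and puncturing at $i$, by the expansion used in (i).

Choose a random set $J\subset\cP\setminus T$ of size $j$, and let $Y$ be the common zero set of $\Delta_1,\Delta_2,\Delta_3$ on the $J$-slice.

\emph{Step 2: $\dim Y\le j-2$ except with probability $O(j^2q^{-10})$.} For a pair $I\subset J$, take $N=T\cup I$ and $N_0=T_0$, and regard the masses in $J\setminus I$ as indeterminates. Given $T$ and $I$, the set $J\setminus I$ is uniform. So, by (i) and Lemma \ref{slice}, outside the stated probability $g$ is defined and general for every pair $I$. By (ii) and Lemma \ref{finite} with $r=2$, the $\Delta_i$ then have finitely many common zeros in the two variables of $I$, over the algebraic closure of the field generated by the other variables. Hence they have no common factor involving a variable of $I$. As $I$ is arbitrary, they have no common factor.

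\emph{Step 3: $\dim Y\le j-3$ except with probability $O(j^3q^{-1/7})$.} For a pair $I\subset\cP\setminus T$, let $\rho_I$ be the resultant of $\Delta_1,\Delta_2,\Delta_3$ with respect to the masses in $I$. We claim that, for random $T$, $I$ and $w$, it vanishes with probability $O(jq^{-1/7})$.

Let $m=\lfloor q^{1/7}\rfloor$ and generate $(T,I)$ in two stages. First choose disjoint subsets $I,M_1,M_2,M_3$ of $\cP$, of sizes $2,m,m,m$. Then choose $P_i\in M_i$. Let $N$ be the union of the four sets, and let $N_0$ be the union of those $M_i$ for which the base vertex is shortened at $P_i$. The matrix $g$ depends only on the first stage and on the masses outside $N$. By (i) and Lemma \ref{slice}, it is defined and general except with probability $O(m^6j/q)$.

In that case, the resultant of Lemma \ref{res} is a nonzero polynomial except for a fraction $O(1/m)$ of the choices of $T$. It has degree at most $6$ in each of fewer than $3m$ variables. So, by (ii), $\rho_I$ then vanishes with probability $O(m/q)$ over the masses in $N\setminus(T\cup I)$. Adding the three bounds proves the claim.

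Summing over the pairs in $J$ shows that, outside the stated probability, each $\rho_I$ with $I\subset J$ is a nonzero polynomial in the variables of $J\setminus I$. It vanishes on $Y$. Hence no $j-2$ coordinates are algebraically independent on a component of $Y$.

\emph{Step 4.} The set $Y$ depends only on $T$, $J$ and the masses outside $J$. Applying Lemma \ref{count} to the masses in $J$, the probability that $\Delta_1=\Delta_2=\Delta_3=0$ is at most
\[
O(j^2q^{-10})+O(j^3q^{-1/7})\,(j/\omega)^2+(j/\omega)^3=O(j^5q^{-2-1/7}).\qedhere
\]
\end{proof}

\begin{pro}\label{middle}
If $q$ is sufficiently large, there is an optimal matrix of every order $s$ with $\omega<s\le Q-2$.
\end{pro}
\begin{proof}
Call $D$ \emph{balanced} if its coordinates differ by at most $1$. There are at most three balanced points for each value of $|D|$. Consider the cubes at the balanced points with $0\le|D|<s$. At most $3q^2$ of them are covered by Proposition \ref{cube}. There are $O(\sqrt q)$ others, and each of their vertices is bad with probability $O(j/q)$ by Lemma \ref{slice}. So the probability that one of these cubes has three bad vertices is
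\[
O(j^5q^{-1/7})+O(jq^{-1/2})<1 .
\]
Fix $T$ and $w$ for which none has.

Let $D$ be good and balanced with $0\le|D|<s$, and number the coordinates so that $n_1\le n_2\le n_3$. The three paths
\begin{gather*}
D\to D+e_1,\qquad D\to D+e_2\to D+e_1+e_2,\\
D\to D+e_3\to D+e_1+e_3\to D+e_1+e_2+e_3
\end{gather*}
lie in the cube at $D$, meet only at $D$, and end at balanced points. The cube has at most two bad vertices, so one of the paths consists of good points. Starting from $D=0$ and repeating, we get a chain of nondegenerate MDS codes of dimensions $1,2,\dots,s$. Lemma \ref{flag} concludes the proof.
\end{proof}

\section{Quantum stabilizer codes}\label{quantum}

We can now collect our results.

\begin{teo}\label{main}
Let $s\ge2$. There is an absolute constant $q_0$ such that, for every prime power $q\ge q_0$:
\begin{enumerate}
\item An NSC quasi-orthogonal matrix of order $s$ over $\F_q$ exists if and only if $s\le q$.
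\item An NSC unitary matrix of order $s$ over $\F_{q^2}$ exists if and only if $s\le q^2$.
\end{enumerate}
Moreover, for an arbitrary prime power $q$:
\begin{enumerate}
\setcounter{enumi}{2}
\item A matrix as in {\rm(1)} of order $q$ exists if and only if $q\ge4$, and a matrix as in {\rm(2)} of order $q^2$ exists if and only if $q\ge3$.
\item If $q\ge4$ is even, there is an NSC orthogonal matrix over $\F_q$ of every order $s\le q$.
\end{enumerate}
\end{teo}
\begin{proof}
The condition $s\le Q$ is necessary, because the quotients $a_{2i}/a_{1i}$ of an NSC matrix are distinct elements of $\K$. For large $q$ it is sufficient by Lemma \ref{greedy} when $s\le\omega$, by Proposition \ref{middle} when $\omega<s\le Q-2$, and by Propositions \ref{even} (with $e=Q-1$) and \ref{odd} when $s\ge Q-1$.

These last two propositions give the order $Q$ whenever $\omega>1$, which is the condition in (3). If $\omega=1$, the first row of an NSC matrix of order $Q$ has no zero entry, so its product with itself is $Q=0$ in $\K$. Then the invertible matrix $A\bar A^t$ cannot be diagonal. Finally, (4) follows from (3) and Lemma \ref{greedy}, since $\omega=q-1$.
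\end{proof}

\begin{teo}\label{codes}
Let $q\ge q_0$, and write $\mathfrak d=\min_{1\le i\le s}(s+1-i)d_i$.
\begin{enumerate}
\item Let $s\le q$. There is an $s\times s$ matrix $A$ over $\F_q$ such that, for any dual-containing $[n,k_i,d_i]$ codes $C_i$ over $\F_q$, the code $[C_1,\dots,C_s]\cdot A$ is dual-containing and has parameters $[ns,\sum k_i,\ge\mathfrak d]$. It provides an $[[ns,\,2\sum k_i-ns,\,\ge\mathfrak d]]_q$ stabilizer code.
\item Let $s\le q^2$. If for $1\le i\le s$ there is an $[[n,k_i,\ge d_i]]_q$ stabilizer code pure to $d_i$, then there is an $[[ns,\sum k_i,\ge\mathfrak d]]_q$ stabilizer code pure to $\mathfrak d$.
\item The conclusion of {\rm(2)} fails for every $s>q^2$.
\end{enumerate}
Statement {\rm(1)} with $s=q$ holds for all $q\ge4$. Statement {\rm(2)} with $s=q^2$ and Statement {\rm(3)} hold for all $q\ge3$.
\end{teo}
\begin{proof}
Take $A$ from Theorem \ref{main}. In (2), let $C_i\subset\F_{q^2}^n$ be the additive codes given by Theorem \ref{stab}. The bijection $(c_1,\dots,c_s)\mapsto[c_1,\dots,c_s]A$ carries the form $\sum\nu_i\,c_i\cdot\bar c_i'$ to the standard one, where the $\nu_i\ne0$ are the diagonal entries of $A\bar A^t$. In (2) all $\nu_i$ equal $1$, so it preserves the trace-alternating form too. In both cases the dual of $[C_1,\dots,C_s]\cdot A$ is therefore $[C_1^\perp,\dots,C_s^\perp]\cdot A$, which is contained in it.

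The distance bound is that of \cite{bn}, and it does not need linearity. If $c_i$ is the last nonzero column, then at least $d_i$ rows of $[c_1,\dots,c_s]A$ are nonzero combinations of the first $i$ rows of $A$. Each has weight at least $s+1-i$. Theorem \ref{stab} now gives (1) and (2).

For (3), let $n=q^2+1$. As the last code take a pure $[[n,n-4,3]]_q$ code \cite{be}. As the previous one take the pure $[[n,n-2,2]]_q$ code defined by a Hermitian self-orthogonal vector without zero entries, which exists for $q\ge3$. Let all the others be $[[n,n,1]]_q$. The conclusion of (2) would be an $[[ns,ns-6,\ge3]]_q$ code pure to $3$. The Hamming bound for its additive code gives $1+s(q^4-1)\le q^6$, that is, $s\le q^2$.
\end{proof}

\begin{rem}{\rm
Theorem \ref{codes} applies to the Reed--Muller, hyperbolic and affine variety codes of \cite{ghr}, and to their subfield-subcodes, with no relation assumed between different constituents. To reach distance $d$, only the last $d-1$ constituents need be nontrivial, so increasing $s$ beyond $d$ lengthens the code at no cost in redundancy. For instance, Reed--Muller codes give $[[25,23,2]]_5$ and $[[25,13,4]]_5$ codes, and hence $[[25s,25s-16,\ge4]]_5$ codes from an optimal matrix of order $s\ge3$. NSC matrices over $\F_5$ stop at $s=5$, whereas Theorem \ref{codes} allows $s=25$.}
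\end{rem}

\section{Conclusion}

Apart from finitely many pairs $(q,s)$, requiring orthogonal rows places no further restriction on the order of an NSC matrix, and the matrix-product construction of stabilizer codes attains its best distance bound throughout the possible range. We have not determined all the exceptional pairs, and the constant $q_0$ given by our estimates is very large. The only exceptions we know are $(2,2)$ and $(3,3)$ in the Euclidean case and $(2,2)$ and $(2,4)$ in the Hermitian case, where $\omega=1$ and $p$ divides $s$. For odd $q$ our Euclidean matrices are quasi-orthogonal, which is all the construction needs. We do not know whether they can always be taken orthogonal when $q$ is large.

\begin{thebibliography}{99}
\bibitem{be} J. Bierbrauer, Y. Edel, Quantum twisted codes, \emph{J. Combin. Des.} 8 (2000) 174--188.
\bibitem{bn} T. Blackmore, G. H. Norton, Matrix-product codes over $\F_q$, \emph{Appl. Algebra Engrg. Comm. Comput.} 12 (2001) 477--500.
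\bibitem{orf} A. Bultheel, P. Gonz\'alez-Vera, E. Hendriksen, O. Nj{\aa}stad, \emph{Orthogonal Rational Functions}, Cambridge University Press, 1999.
\bibitem{cao} M. Cao, Quantum error-correcting codes from matrix-product codes related to quasi-orthogonal and quasi-unitary matrices, arXiv:2012.15691.
\bibitem{cc} M. Cao, J. Cui, Construction of new quantum codes via Hermitian dual-containing matrix-product codes, \emph{Quantum Inf. Process.} 19 (2020).
\bibitem{cwc} M. Cao, H. Wang, J. Cui, Construction of quantum codes from matrix-product codes, \emph{IEEE Commun. Lett.} 24 (2020).
\bibitem{cz} M. Cao, K. Zhou, Quantum codes and optimal pure quantum $(r,\delta)$-LRCs via the MP construction, arXiv:2606.14253.
\bibitem{cz2} M. Cao, K. Zhou, New characterization of the minimum distance of matrix-product codes and related quantum error-correcting codes, arXiv:2612.47182.
\bibitem{cmtq} C. Carlet, S. Mesnager, C. Tang, Y. Qi, Euclidean and Hermitian LCD MDS codes, arXiv:1702.08033.
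\bibitem{ghmr} C. Galindo, F. Hernando, C. Munuera, D. Ruano, Optimal pure quantum $(r,\delta)$-locally recoverable codes from matrix-product construction, arXiv:2310.15703.
\bibitem{ghr} C. Galindo, F. Hernando, D. Ruano, New quantum codes from evaluation and matrix-product codes, \emph{Finite Fields Appl.} 36 (2015) 98--120.
\bibitem{jm} S. Jitman, T. Mankean, Matrix-product constructions for Hermitian self-orthogonal codes, arXiv:1710.04999.
\bibitem{kkk} A. Ketkar, A. Klappenecker, S. Kumar, P. K. Sarvepalli, Nonbinary stabilizer codes over finite fields, \emph{IEEE Trans. Inform. Theory} 52 (2006) 4892--4914.
\bibitem{liu} X. Liu, H. Q. Dinh, H. Liu, L. Yu, On new quantum codes from matrix product codes, arXiv:1604.05823.
\bibitem{zg} T. Zhang, G. Ge, Quantum codes from generalized Reed-Solomon codes and matrix-product codes, arXiv:1508.00978.
\end{thebibliography}

\end{document}
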